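\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ran}{ran}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The wave operator on Lorentzian tori]{Self-adjoint realisations and Weyl law for the wave operator on Lorentzian tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The wave operator of a time-orientable Lorentzian two-torus has a self-adjoint realisation with discrete spectrum if and only if no null geodesic is complete. This condition is open and dense. Under it we classify all self-adjoint realisations by boundary conditions at the ends of the light rays, and we determine the essential spectrum of each of them. For quasi-periodic conditions along the rays we prove a two-term Weyl law, with leading term $\frac{\vol(M)}{4\pi^2}\lambda\log\lambda$, a geometric second term, and a power-saving remainder. Any other discrete realisation obeys the same leading law, plus the counting function of its boundary operator. This answers, for generic metrics, two questions of Colin de Verdi\`ere and Le Bihan.
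\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, setting, main results}

\subsection{Lorentzian tori and loss of quantum completeness}~

The spectral theory of the wave operator has been developed mostly in settings where it is essentially self-adjoint, such as asymptotically Minkowski spacetimes \cite{V,NT} and standard locally symmetric spaces \cite{KK}. On a compact surface the typical situation is different. Light rays spiral towards closed null curves and end after a finite affine time, so that boundary conditions are needed although the manifold has no boundary.

Let $M$ be a two-torus with a smooth, time-orientable Lorentzian metric $g$, and write $|A|$ for the volume of $A\subset M$. We fix smooth null vector fields $X,Y$ with $g(X,Y)=1$. Their orbits form the two families of \emph{null lines}. In $L^2(M,\ud\vol)$ we consider the symmetric operator
\[
 P:=-\Box_g\,,\qquad \cD(P):=C^\infty(M)\,.
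\]
Its adjoint has domain $\cD(P^*)=\{u\in L^2\,|\,\Box_gu\in L^2\}$. The starting point is the following result.

\begin{theorem}[Colin de Verdi\`ere and Le Bihan, \cite{CL}]
If $g$ has a closed null line whose return map is not tangent to the identity to infinite order, then $g$ is geodesically incomplete and $P$ is not essentially self-adjoint. This is the case for generic $g$.
\end{theorem}

The second and third open problems listed at the end of \cite{CL} ask for
\begin{itemize}
\item[(Q1)] a geometric description of the self-adjoint extensions on Lorentzian tori;
\item[(Q2)] the spectral asymptotics of such an extension.
\end{itemize}
The closest result known to us is due to Taira \cite{T}. He showed that non-elliptic operators of real principal type and order greater than one \emph{on the circle} are not essentially self-adjoint, and that all their self-adjoint extensions have discrete spectrum. He deduced that $P$ is not essentially self-adjoint on the Clifton-Pohl torus. For $P$ itself we know of no classification, discreteness criterion, or eigenvalue asymptotics.

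We answer (Q1) and (Q2) for all metrics that satisfy
\begin{equation}\tag{N}\label{N}
 \text{no non-constant null geodesic is defined on the whole of }\mathbb{R}\,.
\end{equation}
These metrics form an open and dense set. We also show that \eqref{N} is exactly the condition under which some extension has discrete spectrum. When \eqref{N} fails, we do not classify the extensions.

\subsection{Plan of the analysis. Main results}~

Our classification parallels the work of Gallone, Michelangeli, and Pozzoli on the Grushin cylinder \cite{GMP}. There, an operator with infinite deficiency index is reduced to ordinary differential operators on fibres. Estimates uniform in the fibre then split the domain of the adjoint into a regular part and explicit cut-off singular terms. Imposing the same condition on every fibre produces the local, or `uniformly fibred', extensions.

A Lorentzian torus has in general no symmetry, and $P$ is not semi-bounded. We take as fibres the light rays themselves, and use Fourier modes only near closed null lines and across thin tubes of rays.

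Assume \eqref{N}. The following picture is established in Section \ref{sec:geo}. The closed null lines form a finite set $\mathcal Z$. Those of either family cut $M$ into open annuli. Let $\mathcal A$ be the set of the annuli of both families, so that $\sum_{A\in\mathcal A}|A|=2|M|$. The non-closed null lines, which we call \emph{rays}, have finite affine length. Each $A\in\mathcal A$ has coordinates
\[
 (\sigma,x)\in(0,1)\times\cR_A\,,\qquad \cR_A:=\mathbb{R}/|A|\mathbb{Z}\,,\qquad \ud\vol=\ud\sigma\,\ud x\,,
\]
where $x$ labels the rays of the family of $A$ and $\sigma$ is an affine parameter along them. Each $\gamma\in\mathcal Z$ has a collar with coordinates $(t,y)\in\mathbb{R}/\mathbb{Z}\times[-1,1]$ in which
\begin{equation}\label{collar}
 \gamma=\{y=0\}\,,\qquad g=2e^{\phi}\,\ud t\,(\ud y+\kappa_\gamma\, y\,\ud t)\,,\qquad\kappa_\gamma>0\,,
\end{equation}
with $\phi$ smooth.

Fix a smooth real function $\chi$ that equals $0$ on $(0,\frac13]$ and $1$ on $[\frac23,1)$, and a real $\zeta\in C^\infty_c(-1,1)$ that equals $1$ near $0$. The singular terms are
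\[
 S_A:=\mathbf{1}_A\big((1-\chi(\sigma))\,\psi_A^-(x)+\chi(\sigma)\,\psi_A^+(x)\big)\,,\qquad \ell_\gamma:=\zeta(y)\log|y|\,,
\]
where the \emph{end values} $\psi_A^\pm$ satisfy
\begin{equation}\label{data}
 \psi_A^\pm\in L^2(\cR_A)\,,\qquad[\psi_A]:=\psi_A^+-\psi_A^-\in H^1(\cR_A)\,.
\end{equation}
Let $L^2_0(\cR_A)$ be the space of functions with zero mean, and let $\{\psi_A\}$ be the projection of $\frac12(\psi_A^++\psi_A^-)$ onto it. If $S$ is the sum of the $S_A$ over the family of $\gamma$, then the \emph{jump} across $\gamma$,
\[
 j_\gamma:=\int_0^1\big(S(t,y)-S(t,-y)\big)\,\ud t\,,\qquad 0<y<1\,,
\]
does not depend on $y$. The boundary space is
\[
 \fh:=\bigoplus_{A\in\mathcal A}L^2_0(\cR_A)\,\oplus\,\mathbb{C}^{\mathcal Z}\,.
\]
Our first main result answers (Q1).

\begin{theorem}\label{thm:class}
Assume \eqref{N}.
\begin{itemize}
\item[(i)] $\cD(\overline P)=\cD(P^*)\cap H^1(M)$.
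\item[(ii)] $\cD(P^*)$ consists exactly of the functions
\begin{equation}\label{rep}
 u=\varphi+\sum_{A\in\mathcal A}S_A+\sum_{\gamma\in\mathcal Z}c_\gamma\ell_\gamma\,,\qquad\varphi\in\cD(\overline P)\,,\quad c_\gamma\in\mathbb{C}\,,
\end{equation}
with end values as in \eqref{data}.
\item[(iii)] The vectors
\[
 \Gamma_0u:=\big((\{\psi_A\})_A,(j_\gamma)_\gamma\big)\,,\qquad
 \Gamma_1u:=-2\big((\partial_x[\psi_A])_A,(\kappa_\gamma c_\gamma)_\gamma\big)
\]
depend only on $u$. The map $(\Gamma_0,\Gamma_1):\cD(P^*)\to\fh\oplus\fh$ is onto, and
\begin{equation}\label{green}
 \langle P^*u,v\rangle-\langle u,P^*v\rangle=\langle\Gamma_1u,\Gamma_0v\rangle_\fh-\langle\Gamma_0u,\Gamma_1v\rangle_\fh\,.
\end{equation}
\item[(iv)] The self-adjoint extensions of $P$ correspond bijectively to the self-adjoint operators $T$ acting in closed subspaces $\fh_T\subset\fh$. If $\Pi_T$ is the orthogonal projection onto $\fh_T$, the extension $P_T$ has domain
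\[
 \cD(P_T)=\{u\in\cD(P^*)\,|\,\Gamma_0u\in\cD(T),\ \Pi_T\Gamma_1u=T\Gamma_0u\}\,.
\]
\end{itemize}
\end{theorem}

Following the terminology of \cite{GMP}, we call \emph{uniformly fibred} the extensions that impose the same quasi-periodicity on all the rays of an annulus. For $\theta=(\theta_A)\in(0,1)^{\mathcal A}$ let $P^\theta$ be the restriction of $P^*$ defined by
\begin{equation}\label{twist}
 c_\gamma=0\quad\forall\gamma\in\mathcal Z\,,\qquad \psi_A^+-e^{2\pi\ii\theta_A}\psi_A^-\ \text{ is constant}\quad\forall A\in\mathcal A\,.
\end{equation}
Thus a wave that reaches the end of a ray re-enters at the beginning of the same ray, with a phase shift.

Through almost every point of $M$ there pass two rays $r_1,r_2$. Parametrise both affinely by $(0,1)$ and set, at that point,
\[
 \Omega:=|g(\dot r_1,\dot r_2)|\,.
\]
For a self-adjoint operator $B$ with discrete spectrum, let $N_\pm(\lambda;B)$ be the number of eigenvalues of $\pm B$ in $(0,\lambda)$, with multiplicity. The next two results answer (Q2).

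\begin{theorem}[Two-term Weyl law]\label{thm:weyl}
Assume \eqref{N}. Then $P^\theta$ is self-adjoint, its spectrum is discrete, and as $\lambda\to+\infty$
\[
 N_\pm(\lambda;P^\theta)=\frac{\lambda}{4\pi^2}\bigg(\int_M\log\frac{\lambda\,\Omega}{8\pi^2e}\,\ud\vol+\sum_{A\in\mathcal A}|A|\,\eta(\theta_A)\bigg)+O\big(\lambda^{\frac{11}{12}}\log\lambda\big)\,.
\]
Here $\eta(\theta):=-\frac12(\digamma(\theta)+\digamma(1-\theta))$ and $\digamma$ is the digamma function.
\end{theorem}

\begin{theorem}[General extensions]\label{thm:gen}
Assume \eqref{N} and set $W(\lambda):=\frac{|M|}{4\pi^2}\lambda\log\lambda$. Every self-adjoint extension satisfies $\sigma_{\mathrm{ess}}(P_T)=\sigma_{\mathrm{ess}}(T)$. If this set is empty, then for each $\varepsilon\in(0,1)$ and all large $\lambda$
\[
\begin{split}
 N_\pm(\lambda;P_T)&\leqslant(1+\varepsilon)W(\lambda)+N_\pm((1+\varepsilon)\lambda;T)\,,\\
 N_\pm(\lambda;P_T)&\geqslant(1-\varepsilon)W(\lambda)+N_\pm((1-\varepsilon)\lambda;T)\,.
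\end{split}
\]
In particular, $N_\pm(\lambda;P_T)/W(\lambda)\to1$ if and only if $N_\pm(\lambda;T)=o(\lambda\log\lambda)$.
\end{theorem}

Unlike on the circle, therefore, some extensions have essential spectrum. Without \eqref{N}, all of them do.

\begin{theorem}\label{thm:nec}
On a time-orientable Lorentzian two-torus, $P$ has a self-adjoint extension with discrete spectrum if and only if \eqref{N} holds.
\end{theorem}

As an example, consider the Clifton-Pohl metric $2\,\ud p\,\ud q/(p^2+q^2)$ on the quotient of $\mathbb{R}^2\setminus\{0\}$ by $(p,q)\mapsto(2p,2q)$. Here $|M|=2\pi\log2$ and $\Omega=\pi^2(p^2+q^2)/|pq|$, so the mean of $\log\Omega$ is $\log(4\pi^2)$. For antiperiodic conditions, that is, $\theta_A=\frac12$ for all $A$, Theorem \ref{thm:weyl} gives
\[
 N_\pm(\lambda;P^{1/2})=\frac{\log2}{2\pi}\,\lambda\,\big(\log(8\lambda)+2\gamma_{\mathrm{E}}-1\big)+O\big(\lambda^{\frac{11}{12}}\log\lambda\big)\,,
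\]
where $\gamma_{\mathrm{E}}$ is Euler's constant.

Besides the terminology of \cite{GMP}, several ingredients have earlier sources. The link between null completeness and circle dynamics is due to Carri\`ere and Rozoy \cite{CR}. The normal form \eqref{collar}, and separation of variables in it, are used in \cite{CL}. A boundary pairing formula related to \eqref{green} was proved by Wang \cite{W} for operators of order zero. Freezing coefficients on cells and discarding errors through the Ky Fan inequalities is a classical technique, for which see \cite{BS}. Laws of type $\lambda\log\lambda$ are known for the Grushin cylinder \cite{BPS}, and for tensor products of elliptic operators, where they are tied to the Dirichlet divisor problem \cite{B}.

\medskip

\textbf{Notation.} Scalar products are anti-linear in the first entry. We write $a\asymp b$ if $a/b$ lies between two positive constants. Sobolev norms and distances on $M$ refer to an auxiliary Riemannian metric. The \emph{reduced inverse} of a self-adjoint operator with discrete spectrum is zero on its kernel and is its inverse on the orthogonal complement.

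For compact $B$, $\nu(s;B)$ is the number of singular values larger than $s$. If $B$ is also self-adjoint, $\nu_\pm(s;B)$ is the number of eigenvalues of $\pm B$ larger than $s$. We shall use the Ky Fan inequality
\begin{equation}\label{kyfan}
 \nu_\pm(s+s';B+B')\leqslant\nu_\pm(s;B)+\nu(s';B')
\end{equation}
and its analogue with $\nu$ in place of $\nu_\pm$.

\section{Preparatory geometry}\label{sec:geo}

Statements about the family of $X$ also hold with $X$ and $Y$ exchanged.

\subsection{Factorisation and closed null lines}~

The dual metric is $X\otimes Y+Y\otimes X$, and the frame $X,Y$ has unit volume. The latter fact gives $[X,Y]=(\dv Y)X-(\dv X)Y$. With $X^\dagger:=-X-\dv X$ it follows that
\begin{equation}\label{fact}
 P=X^\dagger Y+Y^\dagger X=2X^\dagger Y=2Y^\dagger X\,.
\end{equation}
We also recall that in dimension two $Pu\,\ud\vol$ is conformally invariant.

A closed null line is \emph{hyperbolic} if the derivative of its return map differs from $1$.

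\begin{lemma}\label{lem:N}
Condition \eqref{N} holds if and only if each family contains a closed line and all closed lines are hyperbolic. It is open and dense in the $C^\infty$ topology.
\end{lemma}

\begin{proof}
Let $x$ be a local first integral of $X$ with $\ud x\neq0$, continued along an orbit. The gradient $\nabla x=(Yx)X$ is null, hence geodesic. If $r$ is the flow time of $X$, then $\int|Yx|^{-1}\ud r$ is thus an affine parameter. Up to a constant, $|Yx|^{-1}$ is the derivative of the holonomy, measured against $Y$. In particular, a closed line is complete if and only if it is not hyperbolic.

If $X$ has no closed orbit, it is a time change of the suspension of a smooth circle diffeomorphism $f$ with irrational rotation number \cite[Section 14.2]{KH}. Denjoy's inequality \cite[Chapter I]{MS} states that $(f^{q_n})'\asymp1$ along the denominators $q_n$ of the rotation number. So the integral above diverges in both directions, and \eqref{N} fails.

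If closed orbits exist and all are hyperbolic, cut $M$ along one of them. By the Poincar\'e-Bendixson theorem every other orbit is closed or spirals towards closed orbits at both ends. In the latter case $|Yx|^{-1}$ decays exponentially, so the orbit is incomplete.

Thus \eqref{N} says that $X$ and $Y$ are Morse-Smale fields. Since every frame $X,Y$ determines a metric, the last claim follows from Peixoto's theorem \cite{Pe}.
\end{proof}

From now until Section \ref{sec:nec} we assume \eqref{N}. The closed lines are then finite in number. In each annulus all rays run from a repelling boundary line to an attracting one.

To obtain \eqref{collar} near a closed $X$-line, parametrise it by $t\in\mathbb{R}/\mathbb{Z}$ in the contracting direction, and extend $t$ so that $Yt=0$. Sternberg's theorem \cite{St} gives a smooth coordinate $y_0$ on $\{t=0\}$ in which the return map is $y_0\mapsto e^{-\kappa}y_0$, with $\kappa=\kappa_\gamma>0$. Transport $y_0$ along the $X$-lines and set $y:=e^{-\kappa t}y_0$. Then $Y$ and $X$ are proportional, respectively, to
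\[
 \partial_y\qquad\text{and}\qquad X_0:=\partial_t-\kappa y\partial_y\,.
\]
This is \eqref{collar}, after changing the sign of $y$ if necessary. By conformal invariance and \eqref{fact},
\begin{equation}\label{Pcollar}
 Pu\,\ud\vol=-2\,\partial_yX_0u\;\ud t\,\ud y\,.
\end{equation}

\subsection{The fibration by rays}~

Let $d$ and $d'$ be the distances to the closed $X$-lines and to the closed $Y$-lines.

\begin{lemma}\label{lem:rays}
Each annulus $A$ of the family of $X$ has smooth coordinates $(\sigma,x)\in(0,1)\times\cR_A$ with $Xx=0$, $Yx>0$, and $g=2\,\ud\sigma\,\ud x+b\,\ud x^2$. Setting $\widehat Y:=Y/(Yx)$, one has
\begin{gather}
 \partial_\sigma=(Yx)X\,,\qquad\widehat Y=\partial_x-\tfrac b2\,\partial_\sigma\,,\qquad P=-2\,\partial_\sigma\widehat Y\,,\label{Pray}\\
 \sigma(1-\sigma)\asymp(Yx)^{-1}\asymp d\,,\qquad b=O(d)\,,\qquad\widehat Y\log(Yx)=O(1)\,.\label{est}
\end{gather}
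\end{lemma}

\begin{proof}
In a half-collar at either end of $A$, the rays are labelled bijectively by $\xi:=t+\kappa^{-1}\log|y|\in\mathbb{R}/\mathbb{Z}$. Lifting $t$ and $\xi$ to $\mathbb{R}$, we have $|y|=e^{\kappa(\xi-t)}$ and $g=2\kappa ye^\phi\,\ud t\,\ud\xi$. For the geodesic field $\nabla\xi$, the affine distance from a point to this end of its ray is
\[
 a(t,\xi)=\int_t^\infty\kappa|y|e^\phi\,\ud t'\,,
\]
where the integral is taken at fixed $\xi$. Hence $a\asymp|y|$, and all $\xi$-derivatives of $a$ are $O(|y|)$. The same holds at the other end. So the total affine length $L(\xi)$ of a ray is finite, smooth, and positive.

Define $x$ by $\ud x=\pm L\,\ud\xi$, with the sign that makes $Yx>0$. For $\nabla x$ every ray has length $1$. Let $\sigma$ be the corresponding parameter, measured from the beginning of the ray. Then $\partial_\sigma=\nabla x$, which gives the form of $g$ and $\ud\vol=\ud\sigma\,\ud x$. In particular $x$ has period $|A|$. Formula \eqref{Pray} follows from \eqref{fact}, applied to the null frame $\partial_\sigma,\widehat Y$.

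In a half-collar, $a/L$ equals $\sigma$ or $1-\sigma$. Moreover $\widehat Y=\pm L^{-1}\partial_\xi$ at fixed $t$, and $Yx$ is $L(\xi)/|y|$ times a positive function that is smooth on the whole collar. Since $b=-2\widehat Y\sigma$, the estimates \eqref{est} follow.
\end{proof}

By rescaling $y$, we take the collars of each family to be disjoint and so thin that $\chi(\sigma)$ is constant on each half-collar. There $S_A$ is a function of $\xi$ alone, so its mean in $t$ does not depend on $y$.

\subsection{Double null coordinates}~

Let $M_0$ be the complement of all the closed null lines, and let $x$ and $x'$ be the ray labels of the two families. They are local coordinates on $M_0$, with coordinate fields $\widehat Y$ and $\widehat X:=X/(Xx')$. One has
\begin{equation}\label{Omega}
 \Omega=g(\nabla x,\nabla x')=(Yx)(Xx')\asymp(dd')^{-1}\,,\qquad\ud\vol=\Omega^{-1}\ud x\,\ud x'\,.
\end{equation}

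\begin{lemma}\label{lem:cells}~
\begin{itemize}
\item[(i)] $\widehat Y$ is complete on each annulus $A$ of the family of $X$. Let $A'$ be an annulus of the other family, and let $I\subset\cR_A$ and $I'\subset\cR_{A'}$ be proper open arcs. Then $\{x\in I,\,x'\in I'\}$ is a disjoint union of at most countably many \emph{cells}, each mapped diffeomorphically onto $I\times I'$ by $(x,x')$.
\item[(ii)] $\widehat X\log\Omega$ and $\widehat Y\log\Omega$ are bounded on $M_0$.
\item[(iii)] $\Omega^{1/2}\in L^1(M)$, and $\int_{\{\Omega\leqslant R\}}\Omega\,\ud\vol=O(\log^2R)$ as $R\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $\widehat Y=O(d)$, its orbits cannot reach $\partial A$ in finite time. They stay on $Y$-lines, so the flow also preserves $M_0$. Thus $\widehat Y$ and $\widehat X$ are complete commuting fields on $M_0$. Their joint flow translates $(x,x')$, so it lifts $I\times I'$ through each preimage of a given point of $I\times I'$.

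(ii) We have $Px'=2X^\dagger Yx'=0$. Hence $Y^\dagger(Xx')=0$, that is, $Y\log(Xx')=-\dv Y$. Together with \eqref{est} this bounds $\widehat Y\log\Omega$. The other bound is symmetric.

(iii) This follows from \eqref{Omega}, because closed lines of different families meet transversally.
\end{proof}

\section{Closure and adjoint, fibre by fibre}\label{sec:dom}

\subsection{Operator closure}~

\begin{proposition}\label{prop:closure}
One has $\cD(\overline P)=\cD(P^*)\cap H^1(M)$, and on this space $\|u\|_{H^1}\leqslant C(\|\overline Pu\|+\|u\|)$.
\end{proposition}

\begin{proof}
Let $u\in C^\infty(M)$ and $w:=\widehat Yu$. By \eqref{Pray} and \eqref{est}, $w$ vanishes at both ends of every ray and $-2\partial_\sigma w=Pu$. Hardy's inequality on each ray gives
\[
 \int_0^1|Yu|^2\,\ud\sigma\leqslant C\int_0^1\frac{|w|^2}{\sigma^2(1-\sigma)^2}\,\ud\sigma\leqslant C'\int_0^1|Pu|^2\,\ud\sigma\,,
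\]
with constants independent of the ray. Integrating in $x$, and repeating the argument for $Xu$, we obtain the estimate and one inclusion.

The other inclusion is Friedrichs' lemma: the commutators of $P$ with a family of mollifiers are uniformly bounded from $H^1$ to $L^2$, and they tend to zero strongly (see \cite[Lemma E.45]{DZ}).
\end{proof}

\subsection{Singular terms in the domain of the adjoint}~

Set $\cD_X:=\{u\in L^2\,|\,Xu\in H^1\}$, and define $\cD_Y$ in the same way. By \eqref{fact}, both spaces lie in $\cD(P^*)$.

The singular terms of the family of $X$ belong to $\cD_X$. Indeed, $X\ell_\gamma$ is smooth. Also, $S_A$ is flow-invariant in the collars, so that $XS_A=(X\sigma)\chi'(\sigma)[\psi_A]$ as distributions on $M$.

\begin{proposition}\label{prop:rep}
Every $u\in\cD(P^*)$ has a representation \eqref{rep}.
\end{proposition}

\begin{proof}
\emph{Step 1: separation of the two families.} The characteristic sets of $X$ and $Y$ in $T^*M\setminus0$ are disjoint. Choose a pseudodifferential operator $B$ of order zero that is microlocally $1$ near the first set and $0$ near the second.

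Since $Y^\dagger(Xu)\in L^2$, elliptic regularity gives $BXu\in H^1$. The commutator $[X,B]$ has order zero and is microsupported where $P$ is elliptic, so $[X,B]u\in H^2$. Hence $Bu\in\cD_X$, and likewise $(1-B)u\in\cD_Y$. We may therefore assume that $u\in\cD_X$.

\emph{Step 2: Fourier modes in a collar.} Extend $F:=X_0u$ from the collar of a closed $X$-line to a function in $H^1(\mathbb{R}/\mathbb{Z}\times\mathbb{R})$. Let $F_k(y)$ be its Fourier coefficients in $t$. The generator of dilations $y\partial_y+\frac12$ is skew-adjoint in $L^2(\mathbb{R})$. Consequently the equation
\[
 2\pi\ii k\,w_k-\kappa\,(yw_k)'=F_k'
\]
has a solution with $\|w_k\|\leqslant\frac2\kappa\|F_k'\|$, \emph{uniformly in $k$}. Put
\[
 v_k:=\frac{F_k+\kappa yw_k}{2\pi\ii k}\quad(k\neq0)\,,\qquad v_0(y):=\int_0^yw_0\,.
\]
Then $v_k'=w_k$ for all $k$, so $v:=\sum_kv_k(y)e^{2\pi\ii kt}$ belongs to $H^1$ of the collar.

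The function $F_0+\kappa yw_0$ is a constant, which we write as $-\kappa c_\gamma$. Checking each mode, we find $X_0v=F+\kappa c_\gamma$. On the other hand $X_0\log|y|=-\kappa$. Thus $X_0$ annihilates $u-v-c_\gamma\log|y|$, which on each half-collar is therefore an $L^2$ function of the ray. These functions define all the $\psi_A^\pm$ of the family.

\emph{Step 3: propagation along the rays.} In $A$, the function $u-\psi_A^-$ belongs to $H^1_{\mathrm{loc}}$ for small $\sigma$, and its derivative in $\sigma$ belongs to $H^1_{\mathrm{loc}}(A)$. Integration in $\sigma$ gives $u-\psi_A^-\in H^1_{\mathrm{loc}}(A)$. The same holds for $\psi_A^+$, so $[\psi_A]\in H^1(\cR_A)$.

It follows that $\varphi:=u-\sum S_A-\sum c_\gamma\ell_\gamma$, with sums over the family of $X$, is of class $H^1$ both in the collars and away from them. Since $\varphi\in\cD(P^*)$, Proposition \ref{prop:closure} gives $\varphi\in\cD(\overline P)$.
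\end{proof}

\subsection{Green's identity}~

\begin{proposition}\label{prop:green}
Statement (iii) of Theorem \ref{thm:class} holds. The map $\Gamma:=(\Gamma_0,\Gamma_1)$ is bounded for the graph norm and has kernel $\cD(\overline P)$. It has a bounded right inverse $\mathcal E$ whose values are sums of singular terms.
\end{proposition}

\begin{proof}
We first prove \eqref{green} with the right-hand side computed from arbitrary representations \eqref{rep} of $u$ and $v$. The data of $v$ carry a tilde. Terms in $\cD(\overline P)$ do not contribute to the left-hand side. Pairs of terms from different families do not contribute either, because for $u\in\cD_X$ and $v\in\cD_Y$
\[
 \langle P^*u,v\rangle=2\langle Xu,Yv\rangle=\langle u,P^*v\rangle\,.
\]

Now consider a single family. By \eqref{Pray},
\[
 P^*S_A=-2\chi'\,\partial_x[\psi_A]+\partial_\sigma(b\chi')\,[\psi_A]\,,
\]
which is supported in $A$ and vanishes in the collars. Since $\int\chi'=1$ and $\int\chi\chi'=\frac12$,
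\[
 \langle P^*S_A,\widetilde S_A\rangle=\big\langle-2\partial_x[\psi_A],\{\widetilde\psi_A\}\big\rangle-\iint b\,\chi'^2\,\overline{[\psi_A]}\,[\widetilde\psi_A]\,\ud\sigma\,\ud x\,.
\]
The last term is Hermitian, so it cancels in \eqref{green}.

Next, $m(y):=y\,\partial_y\ell_\gamma$ belongs to $C^\infty_c(-1,1)$ and $m(0)=1$. With $\widetilde S$ the sum of the $\widetilde S_A$ of the family, \eqref{Pcollar} gives
\[
 \langle P^*\ell_\gamma,\widetilde S\rangle=2\kappa_\gamma\iint m'(y)\,\widetilde S\,\ud t\,\ud y=-2\kappa_\gamma\widetilde j_\gamma\,,\qquad\langle\ell_\gamma,P^*\widetilde S\rangle=0\,.
\]
The $\ell_\gamma$ of one family are real and have disjoint supports, so pairs of them do not contribute. This proves \eqref{green}.

We now construct $\mathcal E$. Prescribed values of $\Gamma_0$ and $\Gamma_1$ determine $c_\gamma$, $\{\psi_A\}$, and a zero-mean function $[\psi_A]$. Set $\psi_A^\pm:=\{\psi_A\}\pm\frac12[\psi_A]$. Then, for each $\gamma$, add a constant to the end value on the side $y>0$ so as to obtain the prescribed $j_\gamma$. This does not alter the other components. It defines a bounded linear map $\mathcal E:\fh\oplus\fh\to\cD(P^*)$.

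Testing \eqref{green} against $v\in\ran\mathcal E$ shows that $\Gamma u$ is determined by $u$ and is bounded by its graph norm. Finally, $\Gamma u=0$ if and only if the left-hand side of \eqref{green} vanishes for all $v$, that is, if and only if $u\in\cD(P^{**})$.
\end{proof}

\begin{remark}
The end values can be read off along the rays. For $u\in\cD(P^*)$, the distribution $w:=\widehat Yu$ on $A$ solves the fibre equation $-2\partial_\sigma w=P^*u$. As $\sigma\to1$ or $\sigma\to0$, it converges in $H^{-1}(\cR_A)$ to $\partial_x\psi_A^\pm+\kappa_\gamma c_\gamma\,\ud\xi/\ud x$, where $\gamma$ is the limiting closed line. Indeed, $\varphi$ and the terms of the other family contribute to $w$ an element of $\sigma(1-\sigma)L^2$, whose limits must vanish. In particular, every $u\in\cD(P^\theta)$ satisfies $w(1,x)=e^{2\pi\ii\theta_A}w(0,x)$.
\end{remark}

\section{Uniformly fibred extensions}\label{sec:weyl}

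\subsection{Self-adjointness and discreteness}~

\begin{lemma}\label{lem:theta}
$P^\theta$ is self-adjoint. Each $u\in\cD(P^\theta)$ has a representation $u=\varphi+\sum S_A$, depending linearly on $u$, with
\begin{equation}\label{reg}
 \|\varphi\|_{H^1}+\sum_{A,\pm}\|\psi_A^\pm\|_{H^1}\leqslant C(\|P^\theta u\|+\|u\|)\,.
\end{equation}
Hence $\cD(P^\theta)$ embeds compactly into $L^2$ and continuously into $L^4$.
\end{lemma}

\begin{proof}
Condition \eqref{twist} says that $(\Gamma_1u)_\gamma=0$ and
\[
 (\Gamma_0u)_A=\tfrac14\cot(\pi\theta_A)\,(-\ii\partial_x)^{-1}(\Gamma_1u)_A\,.
\]
The operator on the right is bounded and self-adjoint on $L^2_0(\cR_A)$. So these equations define a self-adjoint relation in $\fh$, and $P^\theta$ is self-adjoint by Proposition \ref{prop:green}. The same operator maps into $H^1$, so the splitting $u=(u-\mathcal E\Gamma u)+\mathcal E\Gamma u$ satisfies \eqref{reg}. The last claim follows from the Rellich and Sobolev embeddings.
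\end{proof}

Let $G$ be the reduced inverse of $P^\theta$, and let $\Pi$ be the projection onto $\ker P^\theta$, which has finite rank. Then $N_\pm(\lambda;P^\theta)=\nu_\pm(1/\lambda;G)$.

We count these eigenvalues in three steps. A small change of the volume form makes $G$ explicit on functions that oscillate across the rays of either family. The two resulting descriptions overlap, and $G$ is explicit on the overlap as well. Inclusion-exclusion then leaves three lattice point problems.

\subsection{Fourier fibres across a tube of rays}~

For large $\lambda$ set
\[
 \delta:=\lambda^{-1/12}\,,\qquad K:=\lfloor\lambda^{1/3}\rfloor\,.
\]
All constants below are independent of $\lambda$. Cut each circle $\cR_A$ into arcs of length between $\delta$ and $2\delta$. By Lemma \ref{lem:cells}(i), this partitions $M$, up to a null set, into cells $Q\cong I\times I'$. Define a weight $\omega$ by
\[
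 \omega\,\ud\vol=\frac{|Q|}{|I||I'|}\,\ud x\,\ud x'\qquad\text{on }Q\,.
\]
Lemma \ref{lem:cells}(ii) and \eqref{Omega} give
\begin{equation}\label{freeze}
 \frac{|I||I'|}{|Q|}=\Omega\,(1+O(\delta))\quad\text{on }Q\,,\qquad\omega=1+O(\delta)\,.
\end{equation}
The operator $G_\delta:=G\omega$ is self-adjoint in $\mathcal H:=L^2(M,\omega\,\ud\vol)$, and it is unitarily equivalent to $\omega^{1/2}G\omega^{1/2}$ in $L^2(M)$. By min-max, its ordered positive and negative eigenvalues are those of $G$ up to factors $1+O(\delta)$.

Consider the \emph{tube} $\{x\in I\}\subset A$ over an arc $I=(x_0,x_0+|I|)$. It has volume $|I|$. Let $p\mapsto r(p)$ be the ray $x=x_0$. The map $(x,p)\mapsto e^{(x-x_0)\widehat Y}r(p)$ gives smooth null coordinates on a neighbourhood of the closure of the tube in $A$.

Each cell of the tube is the product of $I$ with an interval in $p$, on which $x'$ depends on $p$ only. Hence on the whole tube
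\[
 \omega\,\ud\vol=\ud x\,\ud\tau\,,
\]
where $\tau=\tau(p)\in(0,1)$ is increasing and locally bi-Lipschitz. In these coordinates a cell is a rectangle $I\times J$ with $|I||J|=|Q|$, and $x'$ is affine in $\tau$ on $J$. By conformal invariance,
\begin{equation}\label{Ptube}
 P=-2\,\omega\,\partial_x\partial_\tau\qquad\text{on the tube}\,.
\end{equation}
The products of
\[
 e_n(x):=|I|^{-1/2}e^{2\pi\ii n(x-x_0)/|I|}\qquad\text{and}\qquad f_k(\tau):=e^{2\pi\ii(k+\theta_A)\tau}\,,
\]
over all $n,k\in\mathbb{Z}$ and all tubes of one family, form an orthonormal basis of $\mathcal H$.

\begin{lemma}\label{lem:fibre}
For $n\neq0$,
\[
 G_\delta(e_nf_k)=\frac{|I|}{8\pi^2n(k+\theta_A)}\,(1-\Pi)\big((e_n-e_0)f_k\big)\,.
\]
\end{lemma}

\begin{proof}
Let $a\in H^1_0(I)$ and $v\in H^1(0,1)$ with $v(1)=e^{2\pi\ii\theta_A}v(0)$. Extend $u:=a(x)v(\tau)$ by zero outside the tube. We claim that $u\in\cD(P^\theta)$ and $P^\theta u=-2\omega a'v'$.

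Suppose first that $v$ is constant near $0$ and near $1$. Then $u\in H^1_{\mathrm{loc}}(A)$. Formula \eqref{Ptube} produces no term on the sides of the tube, since $a$ vanishes there. Outside a compact subset of $A$, $u$ coincides with the term $S_A$ whose end values are $\psi_A^-=v(0)a$ and $\psi_A^+=v(1)a$. So $u-S_A\in\cD(\overline P)$ by Proposition \ref{prop:closure}, and \eqref{twist} holds.

A general $v$ is an $H^1$ limit of such functions, and $P^\theta$ is closed. This proves the claim. Now take $a=e_n-e_0$ and $v=f_k$, and apply $G$.
\end{proof}

\subsection{Reduction to three diagonal operators}~

Let $E$ be the projection in $\mathcal H$ onto the closed span of the $e_nf_k$ with $|n|>K$, over all tubes of the family of $X$. Define
\begin{equation}\label{defD}
 D(e_nf_k):=\frac{|I|}{8\pi^2n(k+\theta_A)}\,e_nf_k\quad(|n|>K)\,,\qquad D(1-E):=0\,.
\end{equation}
Define $E'$ and $D'$ in the same way for the family of $Y$.

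Both projections are diagonal in the basis of the cell modes $\mathbf{1}_Q\,e_n(x)e_m(x')$. There $E$ selects $|n|>K$ and $E'$ selects $|m|>K$. So they commute, and we may set
\[
 E_0:=EE'\,,\qquad E_1:=(1-E)(1-E')\,,\qquad D_0:=E_0DE_0\,,\qquad D_1:=E_1G_\delta E_1\,.
\]

Call a $\lambda$-dependent operator $B$ \emph{negligible} if
\[
 \nu(s;B)\leqslant C\big(1+K^{-1/2}s^{-1}\big)\qquad\forall s>0\,.
\]
This property is preserved by finite sums, by adjoints, and by multiplication by projections. We write $\simeq$ for equality modulo negligible operators.

Finally, let $U$ be the union of the cells on which $\Omega>\lambda^{10}$ everywhere. By \eqref{freeze}, $\int_Q\Omega\,\ud\vol\asymp\delta^2$ for every cell, and $\Omega\leqslant C\lambda^{10}$ on the cells outside $U$. Lemma \ref{lem:cells}(iii) thus gives
\begin{equation}\label{U}
 \#\{Q\not\subset U\}=O(\delta^{-2}\log^2\lambda)\,,\quad|U|=O(\lambda^{-5})\,,\quad\int_U\log\Omega\,\ud\vol=O(\lambda^{-4})\,.
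\end{equation}

\begin{lemma}\label{lem:blocks}~
\begin{itemize}
\item[(i)] Under the natural identification $\mathcal H\oplus\ran E_0\cong\ran E\oplus\ran E'\oplus\ran E_1$, one has $G_\delta\oplus D_0\simeq D\oplus D'\oplus D_1$.
\item[(ii)] The eigenvalues of $D_0$ on $\ran E_0$ are $|Q|/(8\pi^2nm)$, where $Q$ is any cell and $|n|,|m|>K$.
\item[(iii)] $\nu(\frac1{2\lambda};D_1)=O(\lambda^{5/6}\log^2\lambda)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{lem:fibre}, $G_\delta E=(1-\Pi)(D-R)$. Here $R$ acts on each tube as the tensor product of the two maps
\[
 e_n\mapsto\frac{|I|}{8\pi^2n}\,\mathbf{1}_{|n|>K}\,e_0\,,\qquad f_k\mapsto\frac{f_k}{k+\theta_A}\,.
\]
The first has rank one and norm $O(\delta K^{-1/2})$. The second has at most $C/s$ singular values above $s$. There are $O(\delta^{-1})$ tubes, so $R$ is negligible. Since $\Pi$ has fixed finite rank, $G_\delta E\simeq D$. Taking adjoints gives $EG_\delta\simeq D$. Likewise $G_\delta E'\simeq D'\simeq E'G_\delta$.

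Thus, modulo negligible operators, $G_\delta$ commutes with the four complementary projections $E_0$, $E-E_0$, $E'-E_0$, $E_1$. Let $B$ and $B'$ be its compressions to the second and the third. Then
\[
 G_\delta\simeq D_0\oplus B\oplus B'\oplus D_1\,,\qquad D\simeq D_0\oplus B\,,\qquad D'\simeq D_0\oplus B'\,,
\]
which proves (i).

(ii) On $e_n\otimes L^2(0,1)$, $D$ is $\frac{|I|}{4\pi n}$ times the inverse of $-\ii\partial_\tau$ with quasi-periodic boundary conditions. Consider a cell $I\times J$ with $J=(\tau_0,\tau_0+|J|)$, and the mode $f:=\mathbf{1}_J\,e^{2\pi\ii m(\tau-\tau_0)/|J|}$ with $m\neq0$. This inverse sends $f$ to $\frac{|J|}{2\pi m}(f-\mathbf{1}_J)$, because the latter function vanishes at both ends of $J$. The projection $E_0$ removes the term $\mathbf{1}_J$.

(iii) The projection $E_1$ commutes with $\mathbf{1}_U$ and has rank $(2K+1)^2$ on each cell. By \eqref{U}, $\mathbf{1}_{M\setminus U}D_1$ has rank $O(K^2\delta^{-2}\log^2\lambda)$. Since $G:L^2\to L^4$ is bounded, $\|\mathbf{1}_UD_1\|\leqslant C|U|^{1/4}=O(\lambda^{-5/4})$.
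\end{proof}

\subsection{Counting the eigenvalues}~

\begin{lemma}\label{lem:hyp}
For $a,b>0$ let $\mathcal N(z;a,b)$ be the number of pairs of integers $k,n\geqslant0$ with $(k+a)(n+b)<z$. If $\sqrt z\geqslant\max\{1,a,b\}$, then
\[
 \mathcal N(z;a,b)=z\big(\log z-1-\digamma(a)-\digamma(b)\big)+ab+O(\sqrt z)\,,
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Dirichlet's hyperbola method gives, up to $O(\sqrt z)$,
\[
 \mathcal N=\sum_{k+a<\sqrt z}\Big(\frac z{k+a}-b\Big)+\sum_{n+b<\sqrt z}\Big(\frac z{n+b}-a\Big)-(\sqrt z-a)(\sqrt z-b)\,.
\]
It remains to insert $\sum_{k+a<\sqrt z}(k+a)^{-1}=\log\sqrt z-\digamma(a)+O(z^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
By Lemma \ref{lem:theta}, only the asymptotic formula is left to prove. Let $\mu\in[\lambda/2,2\lambda]$ and $\Lambda:=\mu/(8\pi^2)$.

By \eqref{defD}, for either sign a tube contributes
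\[
 \mathcal N(\Lambda|I|;\theta_A,K+1)+\mathcal N(\Lambda|I|;1-\theta_A,K+1)
\]
to $\nu_\pm(1/\mu;D)$. Lemma \ref{lem:hyp} applies because $\Lambda|I|\asymp\lambda^{11/12}$. Since $|I|$ is the total volume of the cells of the tube,
\begin{equation}\label{countD}
 \nu_\pm(1/\mu;D)=2\Lambda\sum_Q|Q|\big(\log(\Lambda|I|)-1-\digamma(K+1)+\eta(\theta_A)\big)+O(\lambda^{2/3})\,,
\end{equation}
where $I$ and $A$ are the arc and the annulus of $Q$. The analogous formula holds for $D'$.

By Lemma \ref{lem:blocks}(ii), a cell contributes $2\,\mathcal N(z;K+1,K+1)$ to $\nu_\pm(1/\mu;D_0)$, with $z=\Lambda|Q|$. This equals
\[
 2z\big(\log z-1-2\digamma(K+1)\big)+O(K^2)\,.
\]
Indeed, for $z\geqslant(K+1)^2$ this is Lemma \ref{lem:hyp}, as $\sqrt z=O(K^2)$. For smaller $z$ the count is zero and the main term is $O(K^2)$. The cells in $U$ contribute nothing, and by \eqref{freeze} and \eqref{U} their main terms add up to $o(1)$. So the error $O(K^2)$ need only be summed over the other cells, which gives
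\begin{equation}\label{countD0}
 \nu_\pm(1/\mu;D_0)=2\Lambda\sum_Q|Q|\big(\log(\Lambda|Q|)-1-2\digamma(K+1)\big)+O(\lambda^{5/6}\log^2\lambda)\,.
\end{equation}

Now apply \eqref{kyfan} to Lemma \ref{lem:blocks}(i), in both directions, with $s'=\delta/\lambda$. The negligible operator contributes $O(K^{-1/2}\lambda/\delta)=O(\lambda^{11/12})$. The shift by $s'$ and the passage from $G_\delta$ to $G$ replace $\lambda$ with some $\mu=\lambda(1+O(\delta))$. This changes the main terms of \eqref{countD} and \eqref{countD0} by $O(\delta\lambda\log\lambda)$. Using also Lemma \ref{lem:blocks}(iii), we obtain
\[
 N_\pm(\lambda;P^\theta)=\nu_\pm(\tfrac1\lambda;D)+\nu_\pm(\tfrac1\lambda;D')-\nu_\pm(\tfrac1\lambda;D_0)+O(\lambda^{11/12}\log\lambda)\,.
\]
The terms $\digamma(K+1)$ cancel, and the main terms add up to
\[
 \frac{\lambda}{4\pi^2}\sum_Q|Q|\Big(\log\frac{\lambda}{8\pi^2}+\log\frac{|I||I'|}{|Q|}-1+\eta(\theta_A)+\eta(\theta_{A'})\Big)\,.
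\]
By \eqref{freeze}, this is the expression in the theorem, up to $O(\delta\lambda)$.
\end{proof}

\section{General extensions}\label{sec:gen}

In this section $G$ is the reduced inverse of the antiperiodic extension $P^{1/2}$. Define $\cJ:\fh\to L^2(M)$ by $\cJ h:=\mathcal E(h,0)$. Thus $\Gamma_0\cJ=1$ and $\Gamma_1\cJ=0$, and in particular $\cJ$ is injective.

By the construction of $\mathcal E$, $\cJ$ differs by an operator of finite rank from $h\mapsto\sum_A\mathbf{1}_Ah_A(x)$. The latter map takes values in $\ker P^*$, so $P^*\cJ$ has finite rank. Green's identity gives
\begin{equation}\label{G1}
 \Gamma_1u=\cJ^*P^*u-(P^*\cJ)^*u\qquad\forall u\in\cD(P^*)\,.
\end{equation}
Moreover,
\begin{equation}\label{G0}
 u-\cJ\Gamma_0u\;\in\;\ker\Gamma_0\;\subset\;\cD(P^{1/2})+\mathrm{span}\{\ell_\gamma\,|\,\gamma\in\mathcal Z\}\,.
\end{equation}

\begin{lemma}\label{lem:J}
The operator $\cJ^*\cJ-1$ is compact, and $\nu(s;\cJ^*G)=O(1/s)$ as $s\downarrow0$.
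\end{lemma}

\begin{proof}
Within one family, the map $(h_A)\mapsto\sum\mathbf{1}_Ah_A$ is isometric. For annuli of different families, the form $\int_{A\cap A'}\overline{h_A(x)}\,h_{A'}(x')\,\ud\vol$ has integral kernel $\sum\Omega^{-1}$, where the sum runs over the points with labels $(x,x')$. By \eqref{freeze}, applied to one fixed partition, this kernel is bounded by $C\sum_Q|Q|<\infty$. So the cross terms are Hilbert-Schmidt, which proves the first claim.

For the second claim, write $Gf=\varphi+\sum S_A$ as in \eqref{reg}. On a circle, the embedding $H^1\to L^2$ satisfies $\nu(s)=O(1/s)$. The map $f\mapsto\sum S_A$ factors through finitely many such embeddings.

The same is true of $f\mapsto\cJ^*\varphi$. Indeed, up to finite rank $\cJ^*\varphi=(\int_0^1\varphi\,\ud\sigma)_A$. By \eqref{Pray} and \eqref{est}, the vector field $\partial_x=\widehat Y+\frac b2(Yx)X$ is bounded. So averaging along the rays maps $H^1(M)$ boundedly into $H^1(\cR_A)$.
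\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
\emph{Essential spectrum.} Let $u:=(P_T-\ii)^{-1}f$ and $h:=\Gamma_0u$. Write $\equiv$ for equality up to a compact operator applied to $f$. By \eqref{G0} and Lemma \ref{lem:theta}, $u\equiv\cJ h$. By \eqref{G1} and Lemma \ref{lem:J}, $\Gamma_1u\equiv\cJ^*f+\ii h$. The boundary condition then gives $(T-\ii)h\equiv\Pi_T\cJ^*f$. Therefore
\[
 (P_T-\ii)^{-1}-\cJ B\cJ^*\quad\text{is compact}\,,\qquad\text{where }B:=(T-\ii)^{-1}\Pi_T\,.
\]
For $z\neq0$, the operator $\cJ B\cJ^*-z$ is Fredholm if and only if $B\cJ^*\cJ-z$ is, hence if and only if $B-z$ is. The spectral mapping theorem yields $\sigma_{\mathrm{ess}}(P_T)=\sigma_{\mathrm{ess}}(T)$.

\emph{Counting.} Suppose that both spectra are discrete. Let $G_T$ and $B_T$ be the reduced inverses of $P_T$ and $T$, the latter extended by zero to $\fh$. Let $u:=G_Tf$ and $h:=\Gamma_0u$, and let $\equiv$ now denote equality up to finite rank.

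By \eqref{G1}, $\Gamma_1u\equiv\cJ^*f$, whence $h\equiv B_T\cJ^*f$. Since $P^*(u-\cJ h)\equiv f$, \eqref{G0} gives $u-\cJ h\equiv Gf$. So
\[
 G_T-G-\cJ B_T\cJ^*\quad\text{has finite rank}\,.
\]
The operator $\cJ^*\cJ$ is invertible, and $\Pi_\cJ:=\cJ(\cJ^*\cJ)^{-1}\cJ^*$ is the orthogonal projection onto $\ran\cJ$. Set $G^\perp:=(1-\Pi_\cJ)G(1-\Pi_\cJ)$. By Lemma \ref{lem:J}, both
\[
 G-G^\perp\qquad\text{and}\qquad G_T-\big(G^\perp\oplus\cJ B_T\cJ^*\big)
\]
satisfy $\nu(s)=O(1/s)=o(W(1/s))$. Theorem \ref{thm:weyl} and \eqref{kyfan} then show that $\nu_\pm(s;G^\perp)/W(1/s)\to1$ as $s\downarrow0$.

The non-zero eigenvalues of $\cJ B_T\cJ^*$ are those of $|\cJ|B_T|\cJ|$. For any $\varepsilon'>0$, the operator $|\cJ|$ is within $\varepsilon'$ of the identity up to finite rank. By min-max, $\nu_\pm(s;\cJ B_T\cJ^*)$ therefore lies between $\nu_\pm((1-\varepsilon')^{-2}s;B_T)$ and $\nu_\pm((1+\varepsilon')^{-2}s;B_T)$, up to an error bounded in $s$. One more application of \eqref{kyfan} gives the two inequalities.
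\end{proof}

\section{Metrics with a complete null geodesic}\label{sec:nec}

\begin{proposition}\label{prop:nec}
If \eqref{N} fails, there are $u_n\in C^\infty(M)$ with $\|u_n\|+\|Pu_n\|$ bounded and with no subsequence convergent in $L^2$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:N}, we may assume that $X$ has a non-hyperbolic closed orbit or has no closed orbit. By \eqref{fact}, it suffices to bound $\|Xu_n\|_{H^1}$ in place of $\|Pu_n\|$. For this purpose $X$ may be multiplied by any nowhere vanishing smooth function.

\emph{A non-hyperbolic closed orbit.} Near it, write $X=\partial_t+a(t,y)\partial_y$ with $a(t,0)=0$ and $\int_0^1\partial_ya(t,0)\,\ud t=0$. Multiplying $y$ by a suitable periodic function of $t$, we obtain $a=O(y^2)$. The functions $u_n:=n^{1/2}\zeta(ny)$ satisfy $\|u_n\|\asymp1$ and $\|Xu_n\|_{H^1}=O(1)$, and they tend to zero weakly.

\emph{No closed orbit.} Write $M=(\mathbb{R}\times\mathbb{R}/\mathbb{Z})/\!\sim$ with $(t+1,z)\sim(t,f(z))$ and $X=\partial_t$. Choose a Riemannian metric $\ud t^2+\rho^2\ud z^2$ on $M$. Then $Z:=\rho^{-1}\partial_z$ and $\partial_t\log\rho$ are smooth on $M$.

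By Denjoy's theorem, $f$ is conjugate to an irrational rotation. Its dynamical partitions consist of two towers of arcs, and their mesh tends to zero \cite[Chapter I]{MS}. Taking the tower of larger total length, we find open arcs $I_n=(z_n,z_n+|I_n|)$ and integers $N_n$ with the following properties: the arcs $f^j(I_n)$, $0\leqslant j<N_n$, are disjoint, their total length is at least $\frac12$, and their maximal length tends to zero.

The strip $(0,N_n)\times I_n$ thus embeds in $M$. Its width $l_n(t):=\int_{I_n}\rho\,\ud z$ satisfies
\[
 \max_{[0,N_n]}l_n\to0\,,\qquad l_n'=O(l_n)\,,\qquad c\leqslant\int_0^{N_n}l_n\,\ud t\leqslant C
\]
for some $c,C>0$. The oscillation of $\log\rho(t,\cdot)$ on $I_n$ is at most $C'(1+\int_0^tl_n)$. Hence $\rho\asymp l_n/|I_n|$ on the strip.

Fix non-zero real functions $\alpha\in C^\infty_c(0,1)$ and $\beta\in C^\infty_c(0,c)$. On the strip set
\[
 u_n:=\alpha'\Big(\frac{z-z_n}{|I_n|}\Big)\,\beta\Big(\int_0^tl_n\Big)\,,\qquad v_n:=l_n(t)\,\alpha\Big(\frac{z-z_n}{|I_n|}\Big)\,\beta\Big(\int_0^tl_n\Big)\,,
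\]
and extend both functions by zero. Then $\|u_n\|\asymp1$. The functions $Xu_n=l_n\alpha'\beta'$, $XXu_n$, and $ZXu_n$ are uniformly bounded, so $\|Xu_n\|_{H^1}=O(1)$.

Moreover $v_n\to0$ uniformly, and $Zv_n=l_n(\rho|I_n|)^{-1}u_n$ is bounded. So $Zv_n\to0$ weakly in $L^2$. Since $\langle u_n,Zv_n\rangle\asymp1$, no subsequence of $(u_n)$ converges.
\end{proof}

\section{Completing the proofs}

Theorems \ref{thm:weyl} and \ref{thm:gen} were proved in Sections \ref{sec:weyl} and \ref{sec:gen}. We collect the arguments for the other two main results.

\begin{proof}[Proof of Theorem \ref{thm:class}]
Statement (i) is Proposition \ref{prop:closure}. Statement (ii) is Proposition \ref{prop:rep}, together with the observation that precedes it. Statement (iii) is Proposition \ref{prop:green}, and it says that $(\fh,\Gamma_0,\Gamma_1)$ is a boundary triplet for $P^*$. For every boundary triplet, the self-adjoint extensions are parametrised as in (iv) \cite[Section 14.2]{Sch}.
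\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
If \eqref{N} holds, then $P^\theta$ has discrete spectrum by Lemma \ref{lem:theta}. If \eqref{N} fails, the sequence of Proposition \ref{prop:nec} is bounded in the graph norm of every self-adjoint extension. Hence no such extension has compact resolvent.
\end{proof}

\end{document}
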